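\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\x}{{\bf x}}
\newcommand{\w}{{\bf w}}
\newcommand{\e}{\epsilon}

\title{Complete signed graphs with maximal index:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ghorbani and Majidi found all complete signed graphs with $n$ vertices and $m\le n^2/4$ negative edges whose largest adjacency eigenvalue is as large as possible, thereby proving a corrected form of a conjecture of Koledin and Stani\'c. We give a short, self-contained proof of their theorem. Both the maximum and the extremal graphs are read off from one identity, obtained by summing the eigenvalue equations over the negative edges.

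\vspace{5mm}
\noindent {\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C22
\end{abstract}

\section{Introduction}

A {\em signed graph} is a simple graph in which every edge is declared positive or negative. Its {\em adjacency matrix} has entry $1$ for a positive edge, $-1$ for a negative edge, and $0$ elsewhere. The largest eigenvalue of this matrix is called the {\em index}. For an unsigned graph $H$ on $n$ vertices, we write $(K_n,H)$ for the complete signed graph whose negative edges are the edges of $H$. The {\em order} and {\em size} of a graph are its numbers of vertices and edges.

Extremal problems for the eigenvalues of signed graphs have received much attention; see \cite{bckw} for a collection of questions and \cite{bs} for the signed graphs of given order with the first few largest indices. The index of $(K_n,H)$ has been maximized when the negative edges form a tree \cite{adhm}, a unicyclic graph \cite{khjm}, or a bicyclic graph \cite{fcy}. Here we consider the problem in which only the number of negative edges is prescribed. It goes back to the following conjecture, in which $K_{r,n-r}$ is a complete bipartite graph, and $K_{0,n}$ has no edges.

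\begin{conjecture}[Koledin and Stani\'c \cite{ks}]\label{conj}
Let $m\le\lfloor n^2/4\rfloor$, and let $r\le n/2$ be the largest integer with $r(n-r)\le m$. Over graphs $H$ of order $n$ and size $m$, the index of $(K_n,H)$ is maximized by $K_{r,n-r}$ if $m=r(n-r)$. Otherwise it is maximized by $K_{r+1,n-r-1}$ with some edges deleted at one vertex of the part of size $r+1$.
\end{conjecture}

Ghorbani and Majidi \cite{gm} showed that the conjecture needs a correction: one must start from a complete bipartite graph whose size is nearest to $m$, whether that size is above or below $m$.

\begin{definition}\label{def:H}\rm
For $0\le m\le\lfloor n^2/4\rfloor$, put
$$t:=\min_{0\le j\le\lfloor n/2\rfloor}|m-j(n-j)|,$$
and let $d$ be any value of $j$ attaining the minimum. We denote by $H_{n,m}$ any graph obtained from $K_{d,n-d}$ by deleting the edges of a star $K_{1,t}$ if $m<d(n-d)$, or by inserting the edges of a star $K_{1,t}$ within one part if $m\ge d(n-d)$.
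\end{definition}

Consecutive numbers $j(n-j)$ differ by $n-2j-1\le n-1$, so
\begin{equation}\label{eq:t}
t\le(n-1)/2.
\end{equation}
Hence the larger part of $K_{d,n-d}$ has at least $t+1$ vertices, and a graph $H_{n,m}$ always exists. If two values of $d$ attain the minimum, both are allowed.

Our purpose is to give a short proof of the next theorem and its corollary.

\begin{theorem}[Ghorbani and Majidi \cite{gm}]\label{thm:main}
Let $H$ be a graph of order $n$ and size $m\le\lfloor n^2/4\rfloor$. Then $(K_n,H)$ maximizes the index over all complete signed graphs with $n$ vertices and $m$ negative edges if and only if $H$ is isomorphic to one of the graphs $H_{n,m}$.
\end{theorem}

\begin{corollary}[\cite{gm}]\label{cor:index}
For $n\ge2$, the maximum in Theorem~\ref{thm:main} is $n-1-\xi$, where $\xi$ is the least real solution of $\xi(n-\xi)^2=4t(n-1-t)$. Moreover,
$$\frac{4t(n-1-t)}{n^2}\le\xi\le\frac{4t(n-1-t)}{(n-1)^2}.$$
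\end{corollary}

The only earlier proof we know of is that of \cite{gm}. It turns a graph into a star by a sequence of edge relocations, some of which require a simultaneous perturbation of the vector in the Rayleigh quotient. It also needs separate lemmas on zero components of eigenvectors and on the eigenvectors of stars. We replace all of these steps by the identity \eqref{eq:identity} below, which concerns one fixed graph and one fixed eigenvector.

The remaining ingredients are not new. Switching $H_{n,m}$ to a star, computing the resulting cubic, and comparing $H$ with the complete bipartite graph given by the signs of an eigenvector all come from \cite{gm}. Switching to make an eigenvector non-negative is a standard device; see \cite{s,sll}. We prove everything that we use.

Section~\ref{sec:index} identifies the candidate for the maximal index. Section~\ref{sec:graphs} contains the identity and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:index}.

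\section{The value of the maximal index}\label{sec:index}

For $n\le2$ there is only one graph of each size, $t=0$, and the index is $n-1$. So we assume from now on that $n\ge3$. All graphs have the same vertex set $V$, with $|V|=n$.

Let $A(H)$ be the adjacency matrix of $H$ and $J$ the all-ones matrix. We work with
$$M(H):=J-2A(H),$$
and write $\lambda(H)$ for its largest eigenvalue. The adjacency matrix of $(K_n,H)$ is $M(H)-I$, so its index is $\lambda(H)-1$.

For $U\subseteq V$, let $K$ be the complete bipartite graph with parts $U$ and $V\setminus U$. Let $H\triangle K$ be the graph whose edge set is the symmetric difference of $E(H)$ and $E(K)$; this is the {\em Seidel switching} of $H$ at $U$. If $D$ is the diagonal matrix with $-1$ on $U$ and $1$ elsewhere, then
\begin{equation}\label{eq:switch}
M(H\triangle K)=DM(H)D.
\end{equation}
Since $D=D^{-1}$, switching preserves the eigenvalues.

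Define
$$f(z):=z^2(n-z),\qquad g(k):=4k(n-1-k).$$
As $n-1\ge2n/3$, the function $f$ decreases strictly from $(n-1)^2$ to $0$ on $[n-1,n]$. The function $g$ increases strictly from $0$ to $(n-1)^2$ on $[0,(n-1)/2]$. By \eqref{eq:t}, there is therefore a unique number $\mu$ with
$$n-1\le\mu\le n,\qquad f(\mu)=g(t).$$
The maximal index will turn out to be $\mu-1$. Let $S_{n,k}$ denote the star $K_{1,k}$ together with $n-1-k$ isolated vertices.

\begin{lemma}\label{lem:lower}
Every graph $H_{n,m}$ satisfies $\lambda(H_{n,m})\ge\mu$.
\end{lemma}

\begin{proof}
By definition, $H_{n,m}\triangle K_{d,n-d}$ is a copy of $S_{n,t}$. So it suffices to show that $\mu$ is an eigenvalue of $M(S_{n,t})$. If $t=0$, this matrix is $J$ and $\mu=n$. If $t\ge1$, consider the vectors that are constant on each of three classes: the center, the $t$ leaves, and the $n-1-t$ isolated vertices. On these vectors $M(S_{n,t})$ acts as
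$$\begin{pmatrix}1&-t&n-1-t\\-1&t&n-1-t\\1&t&n-1-t\end{pmatrix}.$$
The characteristic polynomial of this matrix is $z^3-nz^2+4t(n-1-t)=g(t)-f(z)$, which vanishes at $\mu$.
\end{proof}

\section{The graphs attaining the maximal index}\label{sec:graphs}

The following theorem supplies both the upper bound and the case of equality. Its eigenvector is allowed to have zero components.

\begin{theorem}\label{thm:star}
Let $G$ be a graph of order $n$ and size $k$. Suppose that $M(G)$ has an eigenvalue $\lambda\ge n-1$ with a non-negative eigenvector. Then $\lambda\le n$, $k\le(n-1)/2$, and
$$f(\lambda)\ge g(k).$$
If $f(\lambda)=g(k)$, then $G$ is isomorphic to $S_{n,k}$.
\end{theorem}

\begin{proof}
Scale the eigenvector $\x=(x_u)_{u\in V}$ so that its components sum to $\lambda$, and put $y_u:=1-x_u$. For $W\subseteq V$, write $x(W)$ and $y(W)$ for the corresponding sums over $W$, and let $N(u)$ be the neighborhood of $u$ in $G$. The eigenvalue equation at $u$ is
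\begin{equation}\label{eq:eig}
\lambda x_u=\lambda-2x(N(u)),\qquad\hbox{that is,}\qquad \lambda y_u=2x(N(u)).
\end{equation}
Thus $y_u\ge0$ for all $u$, and $y_u=0$ if $u$ is isolated. Also $y(V)=n-\lambda\le1$. It follows that $\lambda\le n$, and that $x_u+x_v\ge2-y(V)\ge1$ for every edge $uv$. Summing \eqref{eq:eig} over all vertices gives
\begin{equation}\label{eq:sum}
\lambda(n-\lambda)=2\sum_{uv\in E(G)}(x_u+x_v).
\end{equation}
The right side is at least $2k$. The left side is at most $n-1$, because $z(n-z)$ decreases on $[n-1,n]$. Hence $k\le(n-1)/2$.

Now fix an edge $uv$, and let $p$ be the number of edges disjoint from it, so that $|N(u)|+|N(v)|=k+1-p$. Adding the equations \eqref{eq:eig} at $u$ and $v$, and substituting $x_w=1-y_w$ and $\lambda=n-y(V)$, we get
$$\frac\lambda2(x_u+x_v)=\lambda-x(N(u))-x(N(v))=n-1-k+\e_{uv},$$
where
$$\e_{uv}:=p+y(N(u))+y(N(v))-y(V).$$
Multiplying \eqref{eq:sum} by $\lambda$ therefore yields
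\begin{equation}\label{eq:identity}
f(\lambda)=g(k)+4\sum_{uv\in E(G)}\e_{uv}.
\end{equation}

It remains to determine the sign of $\e_{uv}$.
\begin{itemize}
\item[(i)] If $p\ge1$, then $p\ge y(V)$. So, by \eqref{eq:eig},
$$\e_{uv}\ge y_v+y_u\ge\frac2\lambda(x_u+x_v)>0.$$
\item[(ii)] If $p=0$, then every vertex outside $N(u)\cup N(v)$ is isolated. So $y(V)=y(N(u)\cup N(v))$, and
$$\e_{uv}=y(N(u)\cap N(v))\ge0.$$
This is strict if $u$ and $v$ have a common neighbor $w$, since then \eqref{eq:eig} gives $y_w\ge\frac2\lambda(x_u+x_v)>0$.
\end{itemize}
Thus $f(\lambda)\ge g(k)$. If equality holds, then any two edges of $G$ meet and $G$ has no triangle, so its edges form a star.
\end{proof}

We can now deduce the main result.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $H$ have order $n$ and size $m$, and suppose that $\lambda:=\lambda(H)\ge\mu$. By Lemma~\ref{lem:lower}, it is enough to prove that $\lambda=\mu$ and that $H$ is one of the graphs $H_{n,m}$.

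Take an eigenvector $\w$ of $M(H)$ for $\lambda$, and let $U$ be the set of vertices at which $\w$ is negative. With $K$ and $D$ as in \eqref{eq:switch}, put $G:=H\triangle K$. Then $D\w$ is a non-negative eigenvector of $M(G)$ for $\lambda$. Since $K$ is isomorphic to $K_{j,n-j}$ for some $0\le j\le\lfloor n/2\rfloor$, the size $k$ of $G$ satisfies
\begin{equation}\label{eq:k}
k=|E(H)\triangle E(K)|\ge|m-j(n-j)|\ge t.
\end{equation}
By Theorem~\ref{thm:star}, we have $\mu\le\lambda\le n$ and $t\le k\le(n-1)/2$. That theorem and the monotonicity of $f$ and $g$ give
$$f(\mu)\ge f(\lambda)\ge g(k)\ge g(t)=f(\mu).$$
So equality holds throughout. Hence $\lambda=\mu$, $k=t$, and $G$ is isomorphic to $S_{n,t}$.

Both inequalities in \eqref{eq:k} are now equalities. The second says that $j$ is an admissible value of $d$ in Definition~\ref{def:H}. The first says that one of $E(H)$ and $E(K)$ contains the other. If $m<j(n-j)$, then $H$ is $K$ with the edges of the star deleted. Otherwise $H$ is $K$ with the edges of the star inserted; the star is connected and has no edge in $K$, so it lies within one part. In both cases $H$ is one of the graphs $H_{n,m}$.
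\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:index}]
We have shown that the maximal index is $\mu-1=n-1-\xi$, where $\xi:=n-\mu\in[0,1]$. The equation $f(\mu)=g(t)$ reads $\xi(n-\xi)^2=4t(n-1-t)$. Its left side is strictly increasing for $\xi\le n/3$, so there is no smaller solution. The two bounds follow from $\xi=g(t)/\mu^2$ and $n-1\le\mu\le n$.
\end{proof}

\begin{remark}\rm
The hypothesis $m\le\lfloor n^2/4\rfloor$ was used only to obtain \eqref{eq:t}. So, with $t$ and $H_{n,m}$ defined in the same way, Theorem~\ref{thm:main} and Corollary~\ref{cor:index} hold for all $m\le\lfloor n^2/4\rfloor+\lfloor(n-1)/2\rfloor$.
\end{remark}

\end{document}
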